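# Building the Burrows-Wheeler transform in linear time and constant working space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belazzougui, Cunial, Kärkkäinen and Mäkinen proved that the Burrows-Wheeler transform (BWT) of a string of length $n$, over an alphabet of size $\sigma\le n$, can be built in deterministic $O(n)$ time with $O(n\log\sigma)$ bits of working space. Kempa and Kociumaka later lowered the time to $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ within the same space.

We achieve the latter time with $O(\log n)$ bits of working space, deterministically and for every alphabet size. The text is read-only, and the only other memory is a constant number of words and the packed array that receives the BWT. More generally, any deterministic BWT construction algorithm with a smooth time bound, whatever its space, can be turned into one with the same time bound and $O(\log n)$ bits of working space.

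## 1 Introduction

The Burrows-Wheeler transform [7] is the main component of compressed text indexes such as the FM-index [10]. It occupies $n\lceil\log\sigma\rceil$ bits, whereas the suffix array from which it is usually derived occupies $n\lceil\log n\rceil$ bits. Memory consumption therefore tends to peak during construction.

Hon, Sadakane and Sung [14] built the BWT in $O(n\log\log\sigma)$ time and $O(n\log\sigma)$ bits of working space. Belazzougui, Cunial, Kärkkäinen and Mäkinen [2] reached deterministic $O(n)$ time in the same space, as did Munro, Navarro and Nekrich [24]. Kempa and Kociumaka [18] reduced the time to $O(n\log\sigma/\sqrt{\log n})$ when $\log\sigma\le\sqrt{\log n}$, and extended this bound to compressed suffix arrays and trees [19, 20]. In all these results the working space is proportional to the size of the text.

The known algorithms with less working space are slower. Blockwise suffix sorting [15] takes $O(n\log n+vn)$ time with $O(n\log n/\sqrt v)$ bits. Crochemore et al. [8] overwrite the text with its BWT in $O(n^2)$ time using $O(1)$ words, and give trade-offs that Köppl and I [21] recently improved. The suffix array itself can be built in linear time with $O(1)$ words [13, 22], but those algorithms need output cells wide enough to hold a text position. A cell of the BWT may be a single bit.

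In this paper we show that **the BWT can be built in deterministic $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time and $O(\log n)$ bits of working space** (Theorem 3). This follows from a reduction that preserves the running time of an arbitrary BWT algorithm (Theorem 2), so faster algorithms carry over as well. As in [2], working space excludes the input and the output; we do not address overwriting the text. Being able to read the output is essential: on large alphabets the BWT can be used to sort, so writing it to a write-only stream needs a time-space product of $\Omega(n^2)$ [1].

The construction has three parts. The first lists the BWT from left to right using any constant fraction of its size as memory (Section 4). This memory can be taken from the output array, but it must eventually be filled too. The second part finds regions of the BWT that can be recomputed from the text and a hint shorter than the region. The spare bits of these regions hold the content of the memory area, which is then given back in $O(\log n)$ geometrically shrinking steps (Section 5.3). The third part handles the last $n^{\Omega(1)}$ bits, by computing in the finished part of the output and restoring it afterwards (Sections 3.3 and 5.2).

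Several tools come from earlier work. Synchronizing sets, the reduced string of Section 4 and the connection between the BWT and wavelet trees are from [18]. Difference covers are used as in [6, 15]. Compressing part of an array to obtain scratch memory appears in in-place radix sorting [11]. Computing in occupied memory is the technique of catalytic computation [3, 5]; see [23] for recent time-efficient catalytic algorithms.

## 2 Definitions and preliminaries

### 2.1 Working space

We use the word RAM with $\Theta(\log n)$-bit words and multiplication, in which the highest and lowest set bit of a word can be found in constant time [12]. Logarithms are binary. The input is read-only. The output array can be read and written, and its initial content is arbitrary. All other memory is *working space*. We assume that $n$ exceeds a sufficiently large constant.

### 2.2 Strings

Characters have $b\le\lceil\log n\rceil$ bits, and we round $\sigma$ up to $2^b$. Strings are packed, with earlier characters in less significant bits. The text $T[0..n)$ ends with an implicit character $\#$, which is unique and smaller than all others. Positions are taken modulo $n$.

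The *rank* of position $x$ is the lexicographic rank of the rotation that starts at $x$. We sort positions by rank. If $x$ has rank $r$, we set $L[r]=T[x-1]$, writing $\#$ as $0$. The output is $L$, stored in $n$ *slots* of $b$ bits, together with the rank of position $0$. If the slot of $\#$ is not wanted, we keep the last slot in a register and close the gap by a final shift.

We write $\mathrm{occ}(W)$ for the number of rotations with prefix $W$. Their ranks form the *interval* of $W$. We write $\mathrm{per}(W)$ for the smallest period of $W$. We use two known results.

**Lemma 1 ([18]).** *Given a string $U$ over a polynomial integer alphabet and $\tau\le|U|/2$, one can compute deterministically in $O(|U|)$ time a set $S\subseteq[0..|U|-2\tau]$ of size $O(|U|/\tau)$ such that:*

- *whether $i\in S$ depends only on $U[i..i+2\tau)$;*
- *for $i\le|U|-3\tau+1$, we have $S\cap[i..i+\tau)=\emptyset$ iff $\mathrm{per}(U[i..i+3\tau-1))\le\tau/3$.*

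**Lemma 2 ([16]).** *The longest common prefixes of all pairs of lexicographically adjacent rotations that are preceded by different characters have total length $O(n\log n)$.*

### 2.3 Parameters and tables

Fix a deterministic algorithm $\mathcal A$ that builds the BWT of $m$ characters of $b\le\lceil\log m\rceil$ bits in $O(m\,\varphi(m,b))$ time. We assume that $\varphi$ is *smooth*, meaning that:

- $\varphi(n,b)=\Omega(b/\log n)$;
- for every constant $\alpha>0$, $\varphi(m,b)=O(\varphi(n,b))$ whenever $n^\alpha\le m\le n$ and $b\le\log m$.

Since addresses have $O(\log m)$ bits, there is a constant $\kappa\ge3$ such that $\mathcal A$ can be run in $m^{\kappa/2}$ words of uninitialized memory. Set
$$N=\frac{nb}{\log n},\qquad t=n\,\varphi(n,b),\qquad \varepsilon=\frac1{30\kappa},\qquad \nu=\lceil n^{\varepsilon}\rceil,\qquad \mu=\lceil n^{1/20}\rceil .$$
Thus the text takes $\Theta(N)$ words, $t=\Omega(N)$, and $\nu^\kappa=\Theta(n^{1/30})$.

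If $\lfloor\varepsilon\log n/(10b)\rfloor\ge1000$, we call the alphabet *small* and let $\tau$ be this number. Otherwise we call it *large* and set $\tau=1$. In both cases $\tau b=\Theta(\log n)$ and $n/\tau=\Theta(N)$.

On a small alphabet there are $O(n^{0.8\varepsilon})$ strings of length at most $4\tau$, even allowing $\#$. Any polylogarithmic-time function of such strings can be tabulated in $O(\nu)$ time and words. We can also compute the intervals of all strings of length at most $3\tau$ in $O(n/\tau+\nu)$ time: count the strings $T[i\tau..i\tau+4\tau)$, distribute the counts to their substrings at the first $\tau$ offsets, and take prefix sums. The last $n\bmod\tau$ positions are counted individually.

On any alphabet, $M$ keys of $O(1)$ words can be radix sorted in $O(M+\nu)$ time and words.

## 3 Building blocks and techniques

### 3.1 Anchors

We cannot afford to apply Lemma 1 to $T$, so we apply it to a short string with similar statistics.

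**Lemma 3.** *On a small alphabet, we can compute in $O(N)$ time and $o(N)$ words a set $\mathcal G$ of strings of length $2\tau$, with $O(N)$ occurrences in $T$ in total, such that no member of $\mathcal G$ starts in $[x..x+\tau)$ iff $\mathrm{per}(T[x..x+3\tau-1))\le\tau/3$.*

*Proof.* Let $n_F$ be the number of $i<\lceil n/\tau\rceil$ with $T[i\tau..i\tau+4\tau)=F$. Concatenate $\lceil n_F/\sqrt n\rceil$ copies of every $F$ into a string $U$ of length $O(\sqrt n)$, and apply Lemma 1. Let $\mathcal G$ consist of the strings $U[i..i+2\tau)$ with $i\in S$.

Every substring of $T$ of length $3\tau-1$ occurs in $U$, which proves the equivalence. If $s_F$ members of $\mathcal G$ start at the first $\tau$ offsets of $F$, then $\mathcal G$ has at most $\sum_F n_Fs_F\le\sqrt n\,|S|=O(n/\tau)$ occurrences in $T$.

Finally, add to $\mathcal G$ the substring that starts with $\#$. The equivalence still holds, because a substring of length $3\tau-1$ with period at most $\tau/3$ cannot contain $\#$. ∎

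On a large alphabet we let $\mathcal G$ contain only the empty string. An *anchor* is a position where a member of $\mathcal G$ starts, and that member is its *gram*. Position $n-1$ is an anchor. The anchors can be listed in text order in $O(N)$ time.

Let $d(x)$ be the distance from $x$ to the first anchor at or after $x$. The *head* of $x$ is the shortest prefix of its rotation that ends with a member of $\mathcal G$. No head is a proper prefix of another. The positions with a given head fill the interval of that head, in the same order as their anchors $x+d(x)$. We call $x$ *periodic* if $d(x)\ge\tau$, and otherwise we call its head *short*. Large alphabets have no periodic positions.

Let $\mathrm{gap}(a)$ be the distance from anchor $a$ to the previous anchor, and let $g=\min\{\mathrm{gap}(a),\tau\}$. We say that $a$ *owns* the positions in $(a-g..a]$, and we call $\lambda(a)=T[a-g..a)$ its *context*. Every nonperiodic position has exactly one owner. If $\mathrm{gap}(a)>\tau$, the positions $a-d$ with $\tau\le d<\mathrm{gap}(a)$ form a *stretch*. The stretches partition the periodic positions, and there are at most $n/\tau$ of them.

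**Lemma 4 (cf. [18]).** *Let $x$ be periodic and $\pi=\mathrm{per}(T[x..x+3\tau-1))$. The head of $x$ without its last character has period $\pi$, and the last character breaks this period.*

*Proof.* Positions $x,\dots,x+d(x)-\tau$ are periodic. Their substrings of length $3\tau-1$ overlap successively in $3\tau-2$ characters, so by the periodicity lemma they all have smallest period $\pi$. They cover the head except for its last character. The next position is not periodic, so that character breaks the period. ∎

The head of a periodic position is therefore determined by $d(x)$ and the gram of its anchor. On a small alphabet, define
$$\mathrm{label}(x)=\big(T[x..x+3\tau-1),\,z\big).$$
Here $z=0$ if $x$ is not periodic. Otherwise $z=d(x)-n$ if the breaking character is smaller than the one the period predicts, and $z=n-d(x)$ if it is larger. Lemma 4 gives three properties.

- A smaller label implies a smaller rank.
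- Equal labels imply $d(x)=d(y)$ and $T[x..x+d(x))=T[y..y+d(y))$.
- If two labels differ only in $z$, the rotations have a longest common prefix of length $\min\{d(x),d(y)\}+2\tau-1$.

### 3.2 Matching a packed pattern in constant space

The following lemma uses no tables. It follows the approach of Breslauer, Gąsieniec and Grossi [4], and we prove the case we need.

**Lemma 5.** *On a small alphabet, let $P$ have length $4\tau$, contain no $\#$, and satisfy $\mathrm{per}(P[0..3\tau-1))>\tau/3$. Its occurrences in $T$ can be listed in $O(N)$ time with $O(1)$ words.*

*Proof.* Let $h=\lfloor\tau/3\rfloor$, and let $V=P[0..s]$ be the shortest prefix that occurs in $P$ at none of the offsets $1,\dots,h$. By hypothesis $|V|\le3\tau-1$. By minimality, some $p\in[1..h]$ has $P[0..s)=P[p..p+s)$ and $P[s]\ne P[p+s]$. We find $s$, $p$ and a constant number of masks by brute force.

We process windows of $h$ starting positions, viewing the relevant text as $b$-bit fields of one word. Flag every field $y$ with $T[y]\ne T[y+p]$. Divide the fields into groups of $s+1$ and keep only the first flag of each group. Both steps take $O(1)$ additions and bitwise operations. If $P$ occurs at $x$, the flag at $x+s$ is kept.

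Treat even and odd groups separately. Shift their flags back by $s$ fields and discard those outside the window. The flags are at least $s+2$ fields apart, so one multiplication places a copy of $V$ at each of them. XOR the copies with the text and mask out everything else. Adding an all-ones mask to each copy produces a carry into the following free field exactly when there is a mismatch. We thus retain only flags at which $V$ occurs.

If $P$ occurs at $x$, then $V$ does not occur in $(x..x+h]$, so $x$ is the last retained flag of the window. We check this one candidate directly. ∎

### 3.3 Sorting in borrowed memory

To *borrow* memory is to use it, whatever its content, and to restore that content afterwards. The next proof is a register program in the style of [3, 5].

**Lemma 6.** *Suppose a deterministic procedure lists at most $\mu$ positions $x<n-\mu^2$ in $O(N)$ time with $O(1)$ words. We can write their characters $T[x-1]$, sorted by the keys $T[x..x+\mu^2)$, to a given area in $O(N)$ time with $O(1)$ words, borrowing $\sqrt n$ bits elsewhere.*

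*Proof.* Let $K_i$ be the $i$-th key in binary, with $i$ appended to break ties. It has $J=O(\mu^2\log n)$ bits. Let $c_i$ be the corresponding character. Sorting is done by four layers of gates:
$$\begin{aligned}
\mathrm{EQ}_{i,j,u}&=\big[K_i[u]-K_j[u]=0\big],\\
\mathrm{LT}_{i,j,u}&=\big[\textstyle\sum_{0\le v<u}\mathrm{EQ}_{i,j,v}+K_j[u]-K_i[u]=u+1\big],\\
\mathrm{AT}_{j,r,u}&=\big[\textstyle2\sum_{i,v}\mathrm{LT}_{i,j,v}+c_j[u]=2r+1\big],\\
\mathrm{OUT}_{r,u}&=\big[\textstyle\sum_j\mathrm{AT}_{j,r,u}=1\big].
\end{aligned}$$
Indeed, $\sum_{i,v}\mathrm{LT}_{i,j,v}$ is the rank of $K_j$, so $\mathrm{OUT}_{r,u}$ is bit $u$ of output character $r$. The input bits form layer $0$. There are $O(\mu^4\log n)$ gates. Each gate $g$ tests whether a linear combination $s_g$ of earlier values equals a constant $e_g$. The tests remain valid modulo the least power of two $Q>2(J+\mu)$.

In the borrowed memory, assign to each input and gate a register $y_g$. Assign to each gate also a register $r_g$ and an array $A_g[0..Q)$. Registers and array indices are taken modulo $Q$. We construct an invertible program $\Pi_j$ that adds the value of $g$ to $y_g$ for every $g$ in layers $0,\dots,j$, and changes nothing else. Program $\Pi_0$ runs the given procedure.

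The following operations act on all gates $g$ of layer $j+1$:

- $\Lambda$ adds to $r_g$ the linear combination of $g$, evaluated on the current $y$ registers;
- $U$ increments $A_g[r_g]$;
- $V$ adds $A_g[r_g-e_g]$ to $y_g$.

The sequence $D=(\Lambda^{-1},\Pi_j,\Lambda,\Pi_j^{-1})$ adds $s_g$ to $r_g$ and has no other effect. Define
$$\Pi_{j+1}=(D,\;V^{-1},\;D^{-1},\;U,\;D,\;V,\;D^{-1},\;U^{-1},\;\Pi_j).$$
If $r$ is the initial value of $r_g$, both $V^{-1}$ and $V$ read $A_g[r+s_g-e_g]$. Between the two reads only $A_g[r]$ is incremented. Hence $y_g$ gains exactly $[s_g=e_g]$, while $r_g$ and $A_g$ are restored.

Copy the lowest bits of the output registers to the target area, run $\Pi_4$, XOR the new lowest bits into the target area, and run $\Pi_4^{-1}$. This makes $O(1)$ calls to the procedure. The remaining work takes $O(\mu^8\log^2n)=o(N)$ time, even if $\Lambda$ examines all pairs of gates. The registers occupy $O(\mu^6\log^3n)=o(\sqrt n)$ bits. ∎

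## 4 Enumerating the BWT in a fraction of its size

In this section $\delta>0$ is an arbitrary constant, on which the constants in time bounds may depend.

**Lemma 7.** *We can list the anchors by increasing rank, each with the length of its longest common prefix with the previous one, in $O(N)$ time and $\delta nb$ bits.*

*Proof.* On a large alphabet let $R=T$. On a small alphabet, let $R$ have one character $(T[a],\mathrm{label}(a+1))$ per anchor $a$, in text order. We store only the anchor positions, in Elias-Fano form (see [2, Section 3.3]). This takes $O(N\log\log n)=o(nb)$ bits and gives constant-time access to $R$.

The last character of $R$ is unique. By the properties of labels, the suffixes of $R$ are ordered like the anchors, and a longest common prefix in $R$ gives the one in $T$ in constant time.

For a constant $u$, sample the indices of $R$ whose residue modulo $u^2$ is smaller than $u$ or divisible by $u$. Any two indices are both sampled after a common shift smaller than $u^2$. Name the sampled substrings of length $u^2$ by radix sorting their indices, and concatenate the names by residue. Build the suffix array, LCP array and range-minimum structure of the resulting string [6, 17]. This takes $O(N)$ time and $O(N/u+\nu)$ words. Any two suffixes of $R$ can now be compared, and their longest common prefix found, in constant time.

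We output the suffixes in $O(u)$ rounds of $\lceil N/u\rceil$. A round scans all suffixes larger than the last one output. It keeps the smallest ones in a buffer of twice the round size, which is halved by linear-time selection whenever it fills. Within a residue class, the selected suffixes are radix sorted by at most $u^2$ characters and one sample rank. The $u^2$ classes are then merged. Each round takes $O(N)$ time, and a large enough $u$ gives the space bound. ∎

A *piece* is a sequence of anchors that are consecutive in this order. For a short head $H$, the positions with head $H$ owned by a piece have consecutive ranks. We call the corresponding substring of $L$ the *contribution* of the piece to $H$.

The next lemma is the only place where $\mathcal A$ is used. The idea of reading a wavelet tree off a BWT comes from the lower bound in [18].

**Lemma 8.** *Given $\mathcal G$ and the grams and contexts of a piece of $M$ anchors, we can compute all its contributions in $O(Mt/N+\nu^\kappa)$ time and $O(M+\nu^\kappa)$ words.*

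*Proof.* On a large alphabet, the only contribution is the sequence of contexts. Otherwise, pad every context on the left with zeros to length $\tau$.

Let $XW$ be a short head, with $W\in\mathcal G$. Its contribution lists the characters that precede $X$ in the padded contexts that end with $X$, over the anchors with gram $W$. Padding creates no false entries: if such a context had length at most $|X|$, then $XW$ would contain an earlier member of $\mathcal G$.

Split the anchors of each gram into batches of $\nu$. Contexts are disjoint substrings of $T$, so at most one batch contains $\#$. Process this batch and the incomplete batches character by character, in $O(\nu^2\tau)$ time overall.

For any other batch, encode its $i$-th padded context $c_1\cdots c_\tau$ as
$$0\,c_1\,0\,c_2\cdots0\,c_\tau\;0\,1\,1\;0\,e_1\,0\,e_2\cdots0\,e_r,$$
where $e_1\cdots e_r$ is $i$ in base $\sigma$ with a fixed number $r=O(\tau)$ of digits. Concatenate these records and run $\mathcal A$ on the result, which has length $\Theta(\nu\tau)\le\nu^2$.

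Two nonzero characters are adjacent only at a marker $11$. Hence, for $X=x_1\cdots x_d$ with $d<\tau$, the string $0x_1\cdots0x_d011$ occurs once in each record whose context ends with $X$, and nowhere else. These occurrences are sorted by $i$ and preceded by $c_{\tau-d}$. The BWT on the interval of this string is thus the contribution of the batch.

Building the records, finding the intervals as in Section 2.3, and copying the results take $O(\nu)$ time. By smoothness, $\mathcal A$ takes $O(\nu\tau\varphi(n,b))=O(\nu t/N)$ time. It uses at most $\nu^\kappa$ words. ∎

**Lemma 9.** *We can list the first position of every stretch, with its rank, in $O(N)$ time and $\delta nb$ bits.*

*Proof.* Consider the stretch of an anchor $a$ with gram $W$, and let $d=\mathrm{gap}(a)-1$. Denote the head of $a-d$ by $(W,d)$. The rank of $a-d$ is the start of the interval of $(W,d)$ plus an offset.

*The start.* The table of intervals counts the rotations whose first $3\tau-1$ characters are smaller. It remains to count those with the same first $3\tau-1$ characters and a smaller head $(W',d')$. For a fixed $W'$, Lemma 4 shows that the qualifying $d'$ form an interval of one residue class modulo the period, possibly empty. We find this interval in polylogarithmic time.

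The count for $W'$ is then a difference of two sums of the form
$$\sum_{a'\text{ with gram }W'}q_r\big(\min\{\mathrm{gap}(a'),z\}\big),$$
where $q_r(z)$ counts the integers of residue $r$ in $[\tau..z)$. The gaps add up to $n$, so they take at most $2\sqrt n$ distinct values. One scan of the anchors gives their multiplicities for every $W'$. For every $W'$ and $r$, we store prefix sums of the multiplicities, both plain and weighted by $q_r$. Each sum above then needs one binary search.

A start thus costs $O(\nu\,\mathrm{polylog}\,n)$ time. We tabulate the starts for all $W$ and all $d\le\sqrt n$, and compute the at most $\sqrt n$ others directly. This takes $o(N)$ time and words.

*The offset.* This is the number of anchors of smaller rank with gram $W$ and gap at least $\mathrm{gap}(a)$. We run Lemma 7 and maintain the multiset of gaps seen with the current gram. Gaps above $\log^2n$ number at most $n/\log^2n$, so a balanced tree handles them in $O(N)$ time and $o(N)$ words. A query with a smaller gap needs only the size of that tree.

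For the smaller gaps we use a tree of degree $\Delta=\lceil\sqrt{\log n}\rceil$ and height four, as in [9]. A node stores the suffix sums of its children's counts. Each sum is split into a full counter and an $O(\log\log n)$-bit correction, and all corrections of a node fit in one word. An insertion adds a mask to this word. The corrections are flushed after every $\Delta$ insertions into the node. Insertions and queries take amortized constant time. ∎

**Theorem 1.** *We can list $L$ from left to right in $O(1)$ packed chunks, and find the rank of position $0$, in $O(t)$ time and $\delta nb$ bits including the current chunk.*

*Proof.* We make one pass per chunk and ignore writes that fall outside it.

First, for each string $F$ of length $3\tau-1$ with $\pi=\mathrm{per}(F)\le\tau/3$, fill its interval with $F[\pi-1]$. By Lemma 4 this is correct for every periodic position that is not first in its stretch. Lemma 9 lets us correct the first positions.

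Then cut the output of Lemma 7 into $O(1)$ pieces that fit in memory, and apply Lemma 8 to each. Append every contribution to the part already written in the interval of its head. This covers all nonperiodic positions. The character $\#$ is always handled individually, so we also learn its slot. ∎

## 5 Freeing space inside the output

Divide the slots into *blocks* of $B=200\lceil\log n/b\rceil$, and divide the output at block boundaries into eight *zones* of $n/8+O(B)$ slots. Let $w=2\lceil\log n\rceil$, which suffices for a bit address.

### 5.1 Patches and plans

A *patch* consists of:

- disjoint intervals of slots, called *holes*, of at least $6w$ bits each;
- a bit string, called the *hint*;
- one of three *decoders*, described below, which writes the correct values of $L$ into the holes, given $T$, the hint and the list of holes.

The *size* of a patch is the number of bits in its holes. Its *gain* is its size minus the length of the hint, minus $6w$ per hole.

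A *plan* is a zone $Z$ and a sequence of patches $P_1,\dots,P_r$ of positive gain. Their holes must be pairwise disjoint and lie outside $Z$, and their total size must be at most $nb/50$. Let $f_i$ be the total gain of $P_1,\dots,P_i$. The decoder of $P_i$ must run in $f_{i-1}+O(\log n)$ bits, including copies of its hint and its list of holes. The decoder of $P_1$ may also borrow $Z$.

**Lemma 10.** *Given a plan with $f_r=\Omega(nb)$, stored in the output array, we can build $L$ with $O(1)$ words of working space, in $O(t)$ time plus the time of the decoders.*

*Proof.* Let $Z[i..j)$ denote a range of bits of $Z$. The *payload* of $P_i$ is the final content of $Z[f_{i-1}..f_i)$. The description of the plan takes at most $nb/50$ bits, and $f_r\le nb/50$, so each fits in a third of $Z$.

1. Move the plan to the middle third of $Z$. Run Theorem 1 in the last third, and keep the final content of $Z[0..f_r)$ in the first third.
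2. Write the hint and the payload of each patch into its holes. They fit by the definition of gain. The first $6w$ bits of a hole store its length and the address of the next hole. In the first hole of a patch they also store the decoder type, the hint length, the gain and the address of the previous patch.
3. Run Theorem 1 inside $Z[0..f_r)$, and write $L$ everywhere except there and in the holes. The bits to skip in a chunk are found by following the stored addresses. This takes $O(N)$ time, since there are $O(N)$ holes.
4. For $i=r,\dots,1$, copy the payload of $P_i$ to $Z[f_{i-1}..f_i)$. Then copy its hint and its list of holes to the memory formed by $Z[0..f_{i-1})$ and $O(1)$ words, and run its decoder there.

After iteration $i$ of the last step, the output is correct outside $Z[0..f_{i-1})$ and the holes of $P_1,\dots,P_{i-1}$. At the end it is therefore correct everywhere. ∎

### 5.2 Patches that need no free space

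Call a block *flat* if $L$ has at most $B/100$ runs of equal characters in it. A block that is not flat contains, for every character $c$, at least $B/200$ characters other than $c$. Flatness can be tested in constant time, using tables if the alphabet is small.

**Lemma 11.** *A flat block with $r$ runs gives a patch of gain at least $Bb/2$. It can be built from the block in $O(r)$ time, and decoded in $O(r)$ time with $O(1)$ words.*

*Proof.* The hint stores the character and the Elias gamma code of the length of each run. By concavity it has at most $r(b+1+2\log(B/r))\le0.16Bb$ bits. Also $6w\le0.07Bb$. A block takes $O(1)$ words, so each run is found or written in constant time. ∎

**Lemma 12.** *Suppose at most $n/2$ positions are periodic. In $O(t)$ time and $nb/2$ bits we can find patches within one zone, of total size $O(\mu\log n)$ and total gain at least $\mu/2$, that form a plan with any other zone as $Z$. Their decoders take $O(N)$ time in total.*

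*Proof.* Scan $L$ with Theorem 1. If there are at least $8\mu$ flat blocks, take $\mu$ of them from one zone and apply Lemma 11.

Otherwise let $\theta=(16\mu+4)B$ and $\rho=399/400$. An interval of $s\ge\theta$ slots contains at least $s/B-2-8\mu\ge s/(2B)$ whole blocks that are not flat. No character therefore fills more than $\rho s$ of its slots. It follows that $\mathrm{occ}(cW)\le\rho\,\mathrm{occ}(W)$ whenever $\mathrm{occ}(W)\ge\theta$, and by induction
$$\mathrm{occ}(W)\le\max\{\theta,\rho^{|W|}n\}\quad\text{for every string }W.\tag{1}$$

Let $\ell=\mu^2$. Let $q=4\tau$ on a small alphabet and $q=0$ on a large one. Call two anchors that are adjacent in sorted order a *bad pair* if any of the following holds:

- their first $q$ characters differ;
- their ranks lie in different zones;
- one of them is at least $n-\ell$;
- they share $\ell$ characters but have different values in $L$.

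Adjacent anchors that share $q$ characters have consecutive ranks. By Lemma 2, the number of bad pairs is $O(\nu+\ell+n\log n/\ell)=o(N/\mu)$. There are at least $n/(2\tau)=\Omega(N)$ anchors, so some piece of $\mu$ anchors contains no bad pair. We find it with Lemma 7, computing ranks from the intervals of the grams. Its ranks form the only hole of our patch.

Take $T[x..x+\ell)$ as the key of $x$, and let $X$ and $Y$ be the first and last keys of the piece. Within the piece, equal keys have equal values in $L$. The slots with key $X$ and those with key $Y$ thus form two runs, or a single run if $X=Y$. The hint stores their lengths and the first and last anchor, in $O(\log n)$ bits. The gain is at least $\mu/2$.

The remaining slots belong to exactly those positions of the text whose key lies strictly between $X$ and $Y$. By Lemma 6, it suffices to list these positions in $O(N)$ time with $O(1)$ words.

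They are among the $O(N)$ occurrences of $X[0..q)$ that start before $n-\ell$. We list these occurrences by Lemma 5, which applies because anchors are not periodic, or trivially if $q=0$. We compare each with $X$ and $Y$, character by character from offset $q$. By (1), the total number of successful comparisons with $X$ is at most
$$\sum_{d=q+1}^{\ell}\mathrm{occ}(X[0..d))\le\ell\theta+400\rho^qn=O(n/\tau)=O(N).$$
The same bound holds for $Y$. ∎

### 5.3 Patches from consecutive anchors

Finding an anchor in the text reveals all the characters in its context. The next lemma shows that, on average, few bits are needed to find the anchors of a piece and put their contexts in order.

**Lemma 13.** *There is a constant $C\ge2$ with the following property. Fix two forbidden zones. Given a piece of $M\ge\nu^\kappa$ anchors and the ranks where its contributions start, we can build a patch in $O(M)$ time and $CM\log n$ bits such that:*

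1. *its holes consist of ranks of positions owned by the piece, outside the forbidden zones;*
2. *its decoder takes $O(Mt/N+n/\log^2n)$ time and $CM\log n$ bits.*

*If disjoint pieces own $s$ positions with ranks outside the forbidden zones, their gains add up to at least $sb-nb/100$.*

*Proof.* The lengths of the contributions are obtained by counting pairs of gram and context. The holes are the intervals of the contributions, with the forbidden zones removed and parts shorter than $6w$ bits dropped. There are $O(\nu)$ such parts.

Let $k=\Theta(\tau)$, with $k\ge2\tau$, be fixed below. The key of anchor $a$ is now $T[a..a+k)$, which fits in $O(1)$ words. A *group* consists of the anchors of the piece with one key. The groups of the first key $X$ and the last key $Y$ are *outer*, and the others are *inner*.

In each group, list the distinct contexts by decreasing multiplicity, breaking ties by value. Let $\iota(a)\ge1$ be the index of $\lambda(a)$ in the list of its group, and let $E=\sum_a\log\iota(a)$. Divide the text into windows of $\lceil n/(M\log^2n)\rceil$ positions.

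*The hint.* It has four parts, all computed by radix sorting:

- $\mathcal G$, $X$, $Y$, the sizes of the outer groups and the starting ranks of the contributions. These take $O(\nu\log n)$ bits.
- The windows that contain an anchor of the piece, as gamma-coded differences. They are at most $M$ out of $O(M\log^2n)$ windows, so this takes $O(M\log\log n)$ bits.
- The lists of contexts of the outer groups. Every entry after the first $\nu$ adds at least $\log\nu$ to $E$, so they take $O(\nu\log n+E)$ bits.
- The gamma codes of all $\iota(a)$, in rank order. These take at most $M+2E$ bits.

*The decoder.* The inner groups consist of all anchors of the text with key strictly between $X$ and $Y$. The decoder finds them by scanning the listed windows, in $O(M+n/\log^2n)$ time. Radix sorting gives the key, size and context list of every inner group, and the hint gives those of the outer groups. The values $\iota(a)$ then determine the grams and contexts in rank order. Lemma 8 produces the contributions, and their parts inside holes are copied to the output. Everything fits in $O(M)$ words.

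*The gain.* We claim that the values $E$ of disjoint pieces add up to at most $(n\log n)/k$.

Let $F_i=\sum_x\log\mathrm{occ}(T[x..x+i))$. Since $F_0=n\log n$ and $F_k\ge0$, some $i<k$ has $F_i-F_{i+1}\le(n\log n)/k$. For substrings $W$ of length $i$, put $p(c\mid W)=\mathrm{occ}(cW)/\mathrm{occ}(W)$, and define
$$\mathrm{cost}(x)=-\log p\big(T[x-1]\mid T[x..x+i)\big)\ge0 .$$
Because positions are cyclic, $\sum_x\mathrm{cost}(x)=F_i-F_{i+1}$.

Starting from a key $K$, repeatedly prepend a character drawn from $p$, conditioned on the first $i$ characters of the current string. Stop after $\tau$ characters, or as soon as a new character starts a member of $\mathcal G$. This defines a distribution $p_K$ on the prepended strings. For an anchor $a$ with key $K$,
$$-\log p_K(\lambda(a))=\sum_{x\text{ owned by }a}\mathrm{cost}(x).$$
Let $G$ be a group with key $K$, in which context $\lambda$ has multiplicity $m_\lambda$. Then $\iota(a)\le|G|/m_{\lambda(a)}$, and Gibbs' inequality gives
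$$\sum_{a\in G}\log\iota(a)\le\sum_\lambda m_\lambda\log\frac{|G|}{m_\lambda}\le-\sum_{a\in G}\log p_K(\lambda(a)).$$
No position has two owners, so the claim follows.

There are $O(N/\nu^\kappa)$ pieces. Their hints, headers and dropped parts therefore take
$$O\big((n\log n)/k\big)+O(N\log\log n)+O(N\nu^{1-\kappa}\log n)$$
bits in total. The last two terms are $o(nb)$, and the constant in the first does not depend on $k$. Taking $k$ to be a large enough constant multiple of $\tau$ makes the total at most $nb/100$. This choice of $k$ then fixes $C$. ∎

## 6 Building the Burrows-Wheeler transform

It remains to choose the patches. The output array is still empty at this stage, so it serves as ordinary memory.

**Lemma 14.** *In $O(t)$ time, using the output array and $O(1)$ words, we can compute a plan of total gain $\Omega(nb)$ whose decoders take $O(t)$ time in total.*

*Proof.* The table of intervals gives the number of periodic positions. We distinguish two cases.

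*More than $n/2$ positions are periodic.* The alphabet is then small. The ranks of these positions fill the intervals of at most $\nu$ strings of length $3\tau-1$, and these intervals contain at least $n/(2B)-2\nu$ whole blocks. On each interval $L$ is constant, apart from the first positions of stretches. There are at most $n/\tau\le n/1000$ such exceptions, so at most $n/(5B)$ of these blocks are not flat.

Let $Z$ be the first zone. Using Theorem 1, choose $\lfloor n/(100B)\rfloor$ of these flat blocks outside $Z$ and apply Lemma 11. The total size is at most $nb/100$, and the total gain is $\Omega(nb)$. The chosen blocks have $O(n/B+n/\tau)=O(N)$ runs, which bounds the time to build and decode the patches.

*At most $n/2$ positions are periodic.* Start with the patches of Lemma 12. Choose another zone as $Z$, and forbid both zones. Fix a constant $\gamma\in(0,1)$ such that the number of anchors is always at most $n/(20\gamma\tau)$, and let $\delta=\gamma/200$. Let $f$ denote the total gain of the current plan. Run Lemma 7, and repeat the following while $f<\delta nb$:

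1. Take the next $M=\lfloor f/(C\log n)\rfloor$ anchors as a piece. Since $f\ge\mu/2$, we have $M\ge\nu^\kappa$.
2. Build its patch by Lemma 13. One running pointer per short head gives the starting ranks.
3. Append the patch to the plan if its gain is at least $\gamma M\tau b$, and discard it otherwise.

The patch has size at most $M\tau b\le f$, and its decoder fits in $f$ bits. The loop takes $O(N)$ time.

Suppose the anchors run out while $f<\delta nb$. The fewer than $M$ leftover anchors own fewer than $\delta n$ positions. The processed pieces then own at least $n/2-n/4-O(B)-\delta n$ positions with ranks outside the forbidden zones. By Lemma 13, their gains add up to more than $nb/5$. But the accepted pieces gain less than $\delta nb$, and the discarded ones gain at most $nb/20$ by the choice of $\gamma$. This is a contradiction.

The loop therefore ends with $\delta nb\le f<2\delta nb$. The total size is at most $O(\mu\log n)+2\delta nb/\gamma\le nb/50$. The holes are disjoint, because no position has two owners and the zone of the initial patches is forbidden. We thus have a plan.

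Every accepted piece multiplies $f$ by $1+\Omega(1)$, since $\tau b=\Theta(\log n)$. There are therefore $O(\log n)$ accepted pieces, with $O(N)$ anchors in total. Their decoders take $O(t+n/\log n)=O(t)$ time. ∎

Lemmas 14 and 10 together give the main result.

**Theorem 2.** *Suppose a deterministic word RAM algorithm builds the BWT of a packed string of $n$ characters of $b\le\lceil\log n\rceil$ bits in $O(n\,\varphi(n,b))$ time, where $\varphi$ is smooth. Then the BWT can be built from a read-only packed string in deterministic $O(n\,\varphi(n,b))$ time and $O(\log n)$ bits of working space.*

Taking $\mathcal A$ to be linear-time suffix sorting [17] already gives the $O(n)$ time of [2] with $O(\log n)$ bits. Using the algorithm of [18] when $b\le\sqrt{\log n}$ gives the smooth function $\varphi(n,b)=\min\{1,b/\sqrt{\log n}\}$, and hence:

**Theorem 3.** *For every $2\le\sigma\le n$, the BWT of a read-only packed string of length $n$ over $[0..\sigma)$ can be built in deterministic $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time and $O(\log n)$ bits of working space.*
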